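\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{booktabs}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Learning Symmetric Hamiltonians on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric Hamiltonian can be recovered from one eigenstate only if the symmetry sector of that state supplies enough linear equations. It has been proposed, and checked on chains of up to seven spins, that counting these equations is also sufficient. We show that this fails in general, and we determine the exact number of independent equations for Heisenberg models of arbitrary size. Our results hold for almost all couplings and for every eigenstate in the stated sector. For the XXX and XXZ chains we prove the counting criterion at all lengths. For the XXX model on $L$ spins, an eigenstate of total spin $S\le L/2-2$ fixes the couplings up to a factor on every connected graph of diameter at least $13$. For $1\le S\le L/2-3$ the same holds on all but finitely many connected graphs that are not complete. For all-to-all interactions with $L\ge17$, recovery is never unique, and we find the exact ambiguity in every sector. We also treat the XXZ model on graphs of large diameter and a case of accidental degeneracy.
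\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian of a quantum device or material is seldom known in advance and must be inferred from measurements. When the data consist of a single energy eigenstate, the first question is whether they determine the Hamiltonian up to an overall factor.

Qi and Ranard proved that one recoverable example implies recoverability for almost all local Hamiltonians on the same finite lattice, and they found such examples numerically for up to twelve qubits~\cite{QR}. Related reconstruction methods appear in Refs.~\cite{CC,BAL}, and Ref.~\cite{ZZ} approaches uniqueness by counting the equations in the eigenvalue problem.

Zhou, Lu, and Zhou extended this count to symmetric families~\cite{ZLZ}. For real Hamiltonians with $N$ unknowns and no accidental symmetry, their criterion for recovery is $\nu\ge N$, where $\nu$ is the multiplicity of the irreducible representation containing the eigenstate. The condition is necessary. Its sufficiency rests on the assumption that nothing else lowers the rank of the equations, and was checked numerically for XXX and XXZ chains of at most seven sites. All-to-all interactions were left as an open problem.

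More recently, Meng and Shi studied Heisenberg models on small random graphs numerically and listed conserved operators that obstruct recovery~\cite{MS}. Di Rocco, Sturmfels, and Sverrisd\'ottir developed a general theory of the eigenvectors of a linear space of matrices, relating their geometry to the factors of the characteristic polynomial and to the rank of a matrix of linear forms~\cite{DSS}. To our knowledge, the rank that governs recovery has not been determined for Heisenberg families of arbitrary size.

In this paper we compute that rank. First we show that no criterion involving only the symmetry group, $\nu$, and $N$ can decide recoverability. We then prove that the characteristic polynomial in each symmetry sector is irreducible, so that one well-chosen state settles the problem for all eigenstates in the sector. Finally we construct such states by adding spins one at a time. This proves the criterion of Ref.~\cite{ZLZ} for both chains at all lengths, extends it to lattices of any dimension, and solves the all-to-all XXX problem for $L\ge17$. No step uses numerical computation.

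\section{Symmetric Hamiltonian learning problem on a graph}

Let $H(J)=\sum_{\mu=1}^N J_\mu h_\mu$, with known operators $h_\mu$ and unknown real couplings $J_\mu$. Given an eigenstate $\psi$, we look for all real $(c,\tilde E)$ such that $\tilde H=H(c)$ satisfies $\tilde H\psi=\tilde E\psi$. The matrix of this linear system and the dimension of its solution space are
\begin{equation}
Q(\psi)=(h_1\psi,\dots,h_N\psi,-\psi),\qquad d=N+1-\Rank Q .
\end{equation}
The Hamiltonian is recovered up to a factor exactly when $d=1$.

We place spins $\frac12$ on the $L\ge2$ sites of a known connected graph $G$ and consider
\begin{equation}
H_{XXX}=\sum_{ab\in G}J_{ab}P_{ab},\qquad
H_{XXZ}=\sum_{ab\in G}\left(J_{ab}P_{ab}+\Delta_{ab}Z_{ab}\right).
\end{equation}
Here $P_{ab}=(1+\vec\sigma_a\cdot\vec\sigma_b)/2$ exchanges two spins and $Z_{ab}=\sigma^z_a\sigma^z_b$. On an open chain these are the families of Ref.~\cite{ZLZ}, up to additive constants and a linear change of parameters.

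A \emph{block} of the XXX model consists of the highest-weight states of total spin $S=L/2-k$. A block of the XXZ model consists of the states with $r\le L/2$ down spins, divided further by spin-flip parity when $r=L/2$. The dimension of the block is $\nu$. In the absence of accidental degeneracy, every eigenstate gives the same equations as one real eigenvector in one block. We say that a property holds for \emph{generic} couplings if it holds outside the zero set of a nonzero polynomial.

Conserved operators obstruct recovery~\cite{QR}. Let $\kappa$ be the dimension of the space of $c$ for which $H(c)$ is a constant on the block. Unless $H(J)$ is itself constant there,
\begin{equation}\label{bound}
\Rank Q\le\min(\nu,\,N-\kappa).
\end{equation}
For the XXX model the relevant operators are
\begin{equation}
C=\sum_{a<b}P_{ab},\qquad X_v=\sum_{a\ne v}P_{av}.
\end{equation}
The first is the squared total spin plus a constant, so it is constant on every block. The second is $2\vec S_v\cdot\vec S$ plus a constant, so it is constant on the singlet block.

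The bonds of any connected graph generate all permutations, so all connected graphs have the same XXX symmetry group. In particular, the chain and the star on an even number $L\ge6$ of sites have the same group, the same $\nu$, and the same $N$. We will prove that a singlet eigenstate determines a generic chain. It cannot determine a generic star, whose family contains $X_v$ for the central site $v$. Thus $\nu\ge N$ is not sufficient.

Our main result is the following. \emph{For generic couplings, every eigenstate in a sector listed in Table~\ref{tab} has the value of $d$ given there.} Equation~\eqref{bound} is therefore an equality in every row after the first.

\begin{table}[htbp]
\begin{tabular}{llll}
\toprule
Model & Connected graph & Sector & $d$\\
\midrule
XXX & any & $k=0$ & $N$\\
XXX & any & $k=1$ & $N-L+2$\\
XXX & tree, $L\ge5$ & $k\ge2$, except $S=0$ on a star & $1$\\
XXX & diameter $\ge4$ & $k\ge2$, $S\ge1$ & $1$\\
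XXX & diameter $\ge13$ & $k\ge2$ & $1$\\
XXX & complete, $L\ge17$ & $k\ge3$, $S>0$ & $2$\\
XXX & complete, $L\ge17$ & $k=2$ or $S=0$ & $L+1$\\
XXX & not complete; contains $K_{17}$ or has $L>L_*$ & $k\ge3$, $S\ge1$ & $1$\\
XXZ & chain, $L\ge5$ & $r\ge2$ & $1$\\
XXZ & diameter $\ge13$ & $r\ge4$ & $1$\\
\bottomrule
\end{tabular}
\caption{The dimension $d$ of the space of Hamiltonians that share a given eigenstate. Here $k=L/2-S$, $r=L/2-|S_z|$, $K_m$ is the complete graph on $m$ sites, and $L_*=\binom{21}{6}^3$.}
\label{tab}
\end{table}

\section{Principle of the rank calculation}

\subsection{From one trial state to all eigenstates}

Fix a block and let $p(E,J)=\det[E-H(J)]$ on it. Let $Y$ be the closure of the set of real eigenvectors that belong to a nondegenerate eigenvalue of some $H(J)$ in the block. We call the elements of $Y$ \emph{trial states}.

Suppose that $p$ is irreducible over the reals. Its discriminant in $E$ is then nonzero, so the spectrum in the block is generically nondegenerate. Let $M(\psi)$ be any matrix that is linear in $\psi$. We claim that for generic $J$ and \emph{every} eigenvector $\psi$ of $H(J)$,
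\begin{equation}\label{trial}
\dim\ker M(\psi)=\min_{\psi_0\in Y}\dim\ker M(\psi_0).
\end{equation}
This is a form of the principle used in Refs.~\cite{QR,LZH,DSS}, and we include its short proof.

Let $F$ be a largest minor of $M$ that does not vanish identically on $Y$. At a nondegenerate eigenvalue $E$, the adjugate $A(E,J)$ of $E-H(J)$ is a nonzero multiple of the spectral projector. Hence the polynomial $F(A(E,J)y)$ in $(E,J,y)$ is not divisible by $p$. Since $p$ is irreducible, their resultant in $E$ is nonzero. Fix $y$ so that it remains nonzero as a polynomial in $J$. Wherever neither this polynomial nor the discriminant vanishes, $F$ is nonzero at every eigenvector, which proves Eq.~\eqref{trial}.

We call an eigenvector at generic couplings a \emph{generic eigenvector}. It satisfies any finite number of statements of this kind simultaneously.

\subsection{A first-order test}

Let $\psi_0+\epsilon\psi_1+\cdots$ be an analytic curve in $Y$. The kernel of $M$ along the curve has at least the generic dimension. As a module over power series in $\epsilon$, this kernel has a basis that stays independent at $\epsilon=0$, for example by the Smith normal form. Expanding to first order, we find that the generic dimension is at most the dimension of the space of $y$ satisfying
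\begin{equation}\label{test}
M(\psi_0)y=0,\qquad M(\psi_1)y\in\operatorname{Range}M(\psi_0).
\end{equation}
For $M=Q$, these conditions say that $\tilde H\psi_0=\tilde E\psi_0$ and that $(\tilde H-\tilde E)\psi_1$ lies in the span of $\psi_0$ and the $h_\mu\psi_0$.

\subsection{Irreducibility of the characteristic polynomial}

We now prove that, for both models on any connected graph, the blocks have distinct irreducible polynomials. In particular, generic couplings have no accidental degeneracy.

Write $h_{ab}=P_{ab}$ for the XXX model and $h_{ab}=Z_{ab}$ for the XXZ model. The sum of $h_{ab}$ over all pairs is constant on a block and increases with $S$ or $|S_z|$, respectively. By permutation symmetry, the normalized trace of one $h_{ab}$, which can be read from $p$, therefore determines $S$ or $|S_z|$. The two parity blocks also differ, because for positive $J_{ab}$ the largest eigenvalue at $S_z=0$ is nondegenerate by the Perron--Frobenius theorem.

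For irreducibility we use induction on $L$. A factorization into factors monic in $E$ survives when couplings are set to zero, so it suffices to treat trees. For $L\le3$, only two blocks have $\nu>1$. The XXX block has $p=E^2-J_{12}^2+J_{12}J_{23}-J_{23}^2$, which is irreducible. The XXZ block has a cubic polynomial, and a linear factor would reduce at $\Delta=0$ to $E-J_{12}-J_{23}$. For positive $J_{ab}$ this root is the largest eigenvalue, and its eigenvector is not an eigenvector of $Z_{12}$. Its second-order shift in $\Delta_{12}$ is thus positive, so it is not linear in the couplings.

Let $L\ge4$, and switch off the bond of a leaf $v$. The block splits into distinct blocks of $G-v$. If $S=0$ in the XXX model, or $S_z=0$ in the XXZ model, there is only one and we are done. Otherwise the other $L-1$ spins have total spin $S\pm\frac12$, or magnetization $S_z\pm\frac12$, where magnetization zero contributes two parity blocks.

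Suppose $p=q_1q_2$ is a nontrivial factorization. With the bond switched off, $q_i$ becomes the characteristic polynomial on a sum of these smaller blocks. The projector $R_i$ on that sum commutes with all permutations fixing $v$. Since $q_i$ is homogeneous, the sum of its roots is linear in the couplings; this is the observation behind the trace test of Ref.~\cite{SVW}. By first-order perturbation theory, the coefficient belonging to $h_{ab}$ is $\Tr R_ih_{ab}$.

These coefficients agree on all bonds other than that of $v$. The same reasoning applies to a second leaf, and there are at least three bonds, so they agree on all bonds. By the symmetry of $R_i$, the ratio $\Tr R_ih_{ab}/\Tr R_i$ is then the same for all pairs of sites. It is also the same for $i=1$ and $i=2$, because $\sum_{a<b}h_{ab}$ is constant on the original block. Summing over the pairs that avoid $v$, we conclude that the squared spin, or squared magnetization, of the other $L-1$ sites has the same average on $R_1$ and $R_2$. No division of the blocks listed above has this property. Hence $p$ is irreducible.

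\section{Recovery of the Heisenberg models}

\subsection{The XXX model: adding one spin}

Let $x_a$ and $\partial_a$ lower and raise spin $a$. We write states as polynomials in the $x_a$ acting on the state with all spins up, so that $x_a^2=0$. For a real function $f$ on the sites, put
\begin{equation}
x_f=\sum_af_ax_a,\qquad \partial_f=\sum_af_a\partial_a,\qquad n_f=\sum_af_ax_a\partial_a .
\end{equation}
The total lowering and raising operators $S_\mp$ satisfy $[\partial_f,S_-]=[S_+,x_f]=\sum_af_a-2n_f$ and $[S_+,n_f]=\partial_f$. The block $V_k$ consists of the polynomials of degree $k$ annihilated by $S_+$, and $Y(G,k)$ is its set of trial states. The orthogonal projector $\Pi$ on $\ker S_+$ annihilates the range of $S_-$.

For $k=0$ the rank is one. For $k=1$ and $\phi=\sum_a\phi_ax_a$, we have $(P_{ab}-1)\phi=-(\phi_a-\phi_b)(x_a-x_b)$. For generic $\phi\in V_1$, the bonds of a spanning tree thus give a basis of $V_1$, and there are nonzero couplings on the tree with $\sum J_{ab}(P_{ab}-1)\phi=\phi$. This eigenvalue is nondegenerate by a standard argument for trees~\cite{Fiedler}: for another eigenvector $\chi$, the flow $J_{ab}(\phi_a\chi_b-\phi_b\chi_a)$ has no divergence, so it vanishes and $\chi\propto\phi$. Therefore $Y(G,1)=V_1$ and $\Rank Q=L-1$. This proves the first two rows of Table~\ref{tab}.

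More generally, let $\phi_1,\dots,\phi_k$ be linear forms with zero coefficient sum, supported on disjoint connected subgraphs. Then
\begin{equation}\label{product}
\phi_1\phi_2\cdots\phi_k\in Y(G,k).
\end{equation}
To see this, keep only generic couplings inside the subgraphs, on widely separated scales. Each eigenspace is then a product of one multiplet from each subgraph with the free spins. If the multiplets are those of the $\phi_i$, the product contains its highest spin $L/2-k$ exactly once. Taking the closure gives Eq.~\eqref{product}.

Call a site $v$ \emph{removable} if $G-v$ is connected, and let primes refer to $G-v$. Addition of angular momentum gives the orthogonal decomposition
\begin{equation}\label{branch}
V_k=V'_k\oplus\iota_vV'_{k-1},\qquad \iota_v\phi=\Big(x_v-\frac{S'_-}{s}\Big)\phi,\qquad s=2S+1,
\end{equation}
where the first summand is absent for $S=0$. The map $\iota_v$ is a multiple of an isometry, and the second component of a vector is read from its coefficient of $x_v$. Switching off the bonds of $v$ shows that $Y(G,k)$ contains $Y(G-v,k)$ and $\iota_vY(G-v,k-1)$.

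For $\chi\in V'_k$, the coefficient of $x_v$ in $P_{av}\chi$ is $\partial_a\chi$. Since $P_{av}$ is symmetric, the two off-diagonal parts of $\sum_af_aP_{av}$ are
\begin{equation}\label{offdiag}
\chi\mapsto\iota_v\partial_f\chi,\qquad \iota_v\phi\mapsto(1+1/s)\,\Pi'x_f\phi .
\end{equation}
We therefore need to know when these vanish. We claim that a generic eigenvector $\psi\in V_k$ on any connected graph satisfies
\begin{align}
\partial_f\psi=0&\ \Longrightarrow\ f\text{ is constant} &&(k\ge2),\label{up}\\
\Pi x_f\psi=0&\ \Longrightarrow\ f\text{ is constant} &&(k\ge1,\ S\ge\tfrac32).\label{down}
\end{align}
Constants are always solutions, so we may shift $f$ by a constant. By Eq.~\eqref{trial}, one trial state suffices for each claim.

For Eq.~\eqref{up}, take $\psi=\iota_v\phi$ with $\phi$ generic. The coefficient of $x_v$ gives $\partial_f\phi=0$. If $k\ge3$, induction on $k$ lets us assume that $f=0$ away from $v$, and then $f_v\phi=0$. If $k=2$, shift $f$ so that $\sum_{a\ne v}f_a=0$. The remaining equation is $f_v\phi+(2/s)n_f\phi=0$. All $\phi_a$ are nonzero, so $f_a=-sf_v/2$ for every $a\ne v$, and hence $f=0$.

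For Eq.~\eqref{down}, remove two sites $w,w'$ in succession, keeping the graph connected, and take for $\psi$ a generic eigenvector of the rest. The overlap of $x_f\psi$ with $(x_w-x_{w'})\psi\in V_{k+1}$ gives $f_w=f_{w'}$, and we shift both to zero. The vector $\xi=x_f\psi$ then involves neither $x_w$ nor $x_{w'}$, and it satisfies $S_+^2\xi=-2\partial_f\psi$ and $S_+^3\xi=0$. Consequently
\begin{equation}
\xi-\tfrac12(x_w+x_{w'})S_+\xi+\tfrac12x_wx_{w'}S_+^2\xi
\end{equation}
lies in $V_{k+1}$. Its overlap with $\xi$ is $\|\xi\|^2$, so $\xi=0$. For $k=1$ this says $f_a/\phi_a=-f_b/\phi_b$ for all pairs among at least three sites, where $\phi_a$ are the coefficients of $\psi$. Thus $f=0$. For $k\ge2$ we obtain $\partial_f\psi=0$, so by Eq.~\eqref{up} $f$ is constant away from $w,w'$. Those sites carry spin $S-1>0$, so their lowering operator does not annihilate $\psi$, and the constant is zero.

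For the induction it is useful to let the candidate Hamiltonian have its own set of bonds. Given a set $\Gamma$ of pairs of sites, let $d(G,\Gamma,k)$ be the dimension of the space of $\tilde H=\sum_{ab\in\Gamma}c_{ab}P_{ab}$ that share a generic eigenvector of $G$ in $V_k$. Thus $d=d(G,G,k)$. We write $\Gamma-v$ for the pairs in $\Gamma$ that avoid $v$, and call $a\mapsto c_{av}$ the \emph{row} of $\tilde H$ at $v$. Let $\theta_v=1$ if $\Gamma$ joins $v$ to every other site, and $\theta_v=0$ otherwise.

Take a generic eigenvector of $G-v$ in either summand of Eq.~\eqref{branch} as the trial state. Equations~\eqref{offdiag}--\eqref{down} force the row at $v$ to be constant, and hence zero unless $\theta_v=1$. We obtain
\begin{align}
d(G,\Gamma,k)&\le d(G-v,\Gamma-v,k)+\theta_v &&(k\ge2,\ S\ge\tfrac12),\label{stay}\\
d(G,\Gamma,k)&\le d(G-v,\Gamma-v,k-1)+\theta_v &&(k\ge2,\ S\ge1).\label{grow}
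\end{align}

Call a connected induced subgraph $G_0$ on $L_0$ sites a \emph{seed} for $\Gamma$ if the other sites can be added one at a time, keeping the graph connected, with $\theta_v=0$ at each step. Let $\Gamma_0$ be the restriction of $\Gamma$ to $G_0$. Adding sites first with Eq.~\eqref{stay} and then with Eq.~\eqref{grow} gives
\begin{equation}\label{seed}
d(G,\Gamma,k)\le d(G_0,\Gamma_0,k_0)\qquad(2\le k_0\le k,\quad L-k\ge L_0-k_0,\quad S\ge1).
\end{equation}
The inequality also holds for $L_0=5$ and $k_0=1$ whenever $k\ge2$ and $S\ge1$. In that case we add the first site with Eq.~\eqref{grow}.

\subsection{The XXX model on trees and lattices}

A tree has $d=1$ for $k=1$. By Eq.~\eqref{seed}, any graph with a five-site tree as a seed has $d=1$ for $k\ge2$ and $S\ge1$. In a tree, any five-site subtree is a seed. In a graph of diameter at least four, five consecutive sites of a shortest path form a seed, because no site is adjacent to both of its ends. It remains to treat $S\le\frac12$.

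\emph{Trees.} We need a substitute for Eq.~\eqref{down} at $S=1$: on a tree with at least four sites, if $f$ is supported on two given sites $u,u'$ and $\Pi x_f\psi=0$, then $f=0$. With six or more sites, we can choose $\{w,w'\}\ne\{u,u'\}$ in the proof of Eq.~\eqref{down}. That proof makes $f$ constant on $\{w,w'\}$ and on its complement. Each of these sets contains a zero of $f$, so $f=0$. With four sites, the overlap of $x_f\phi$ with $(x_a-x_b)(x_c-x_e)$ is
\begin{equation}
(f_a-f_b)(\phi_c-\phi_e)+(f_c-f_e)(\phi_a-\phi_b).
\end{equation}
One pairing of the sites gives $f_u=f_{u'}$, and another gives $f_u(\phi_u+\phi_{u'})=0$. Thus $f=0$ for generic $\phi$.

For $S=\frac12$ and $L\ge5$, let $v$ be a leaf attached to $u$, and use the trial state $\iota_v\phi$, where $\phi$ has spin one. Since $\Pi'x_u\phi\ne0$, Eq.~\eqref{offdiag} gives $c_{uv}=0$. The spin-one result for $G-v$ then gives $d=1$.

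For $S=0$ and $L\ge6$, a tree that is not a star has leaves $v,v'$ with distinct neighbors $u,u'$. Let double primes refer to $G-v-v'$. The block is the orthogonal sum of $(x_v-x_{v'})V''_{k-1}$ and $\iota_v\iota_{v'}V''_{k-2}$. The coefficient of $x_vx_{v'}$ in $\tilde H(x_v-x_{v'})\chi$ is $(c_{u'v'}\partial_{u'}-c_{uv}\partial_u)\chi$. By transposition, the trial state $\iota_v\iota_{v'}\phi$ requires $\Pi''(c_{u'v'}x_{u'}-c_{uv}x_u)\phi=0$. Both coefficients vanish, and again $d=1$.

For the chain, the only block not yet covered is $L=4$, $S=0$, where $\nu=2<N$. The criterion $\nu\ge N$ is therefore correct for the XXX chain at every length.

\emph{Graphs of diameter at least $13$.} Divide the sites into two sets $A$ and $B$. The block is a sum of spaces $V^A_{k_A}\otimes V^B_{k_B}$, one for each pair of spins $(j_A,j_B)$ that can couple to $S$. For $a\in A$ and $b\in B$, the Wigner--Eckart theorem gives the part of $P_{ab}$ that lowers both spins by one, and its transpose, as
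\begin{equation}\label{WE}
\gamma\,\Pi x_a\otimes\Pi x_b,\qquad \gamma\,\partial_a\otimes\partial_b .
\end{equation}
The number $\gamma$ is independent of $a$ and $b$. It is a nonzero multiple of
\begin{equation}
\begin{Bmatrix}S&j_A&j_B\\1&j_B-1&j_A-1\end{Bmatrix}\propto\sqrt{(j_A+j_B-S)(j_A+j_B-S-1)},
\end{equation}
and so is nonzero whenever both summands occur; see Eq.~(7.1.6) and Table~5 of Ref.~\cite{Edmonds}.

Choose two sites at distance at least $13$, which we call poles. Assign every site to the nearer pole, giving all ties to the first. Shortest paths to a pole stay in its set, so both sets are connected. By the triangle inequality, every \emph{boundary} site, meaning one with a neighbor in the other set, is at distance at least six from its pole. Name the sets so that $|A|\ge|B|\ge7$.

Take generic eigenvectors $\psi_A,\psi_B$ of Hamiltonians $H_A,H_B$ on the two sets, with $k_B=2$ and $j_A=j_B+S$. Then $k_A\ge2$ and both spins are at least $\frac32$. By Eq.~\eqref{down}, the vectors $\Pi x_a\psi_A$ for boundary sites $a$ are independent, and likewise for $B$. At the trial state $\psi_A\otimes\psi_B$, Eq.~\eqref{WE} therefore forces all coefficients between $A$ and $B$ to vanish. Each set has diameter at least four, so the solutions are spanned by $H_A$ and $H_B$.

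To remove one dimension, take a bond $u'u$ with $u'\in A$ and $u\in B$, and follow the eigenvector of $tH_A+H_B+\epsilon P_{u'u}$ for large $t$. As $t\to\infty$, the component of $t\psi_1$ with both spins lowered tends to
\begin{equation}
\gamma\,(E_A-H_A)^{-1}\Pi x_{u'}\psi_A\otimes\Pi x_u\psi_B .
\end{equation}
If $d=2$, then $H_B$ passes the test~\eqref{test} for all large $t$. It follows that
\begin{equation}\label{current}
(H_B-E_B)\Pi x_u\psi_B=\sum_{a\in B}J_{ua}\,\Pi(x_a-x_u)P_{ua}\psi_B
\end{equation}
is a combination of the $\Pi x_b\psi_B$ with $b$ on the boundary.

We show that these vectors and the individual terms of Eq.~\eqref{current} are independent. Let $y_0,y_1,\dots,u$ be a shortest path from the pole of $B$. By Eq.~\eqref{product} we may use the trial state $\psi_B=(x_u-x_{y_2})\omega$, where $\omega=x_{y_0}-x_{y_1}$. Neighbors $a$ of $u$ and boundary sites $b\ne u$ differ from $y_0,\dots,y_4$. Before projection, the vectors in question are
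\begin{equation}
(x_ux_{y_2}-x_ax_u-x_ax_{y_2})\omega,\qquad (x_bx_u-x_bx_{y_2})\omega,\qquad -x_ux_{y_2}\omega,
\end{equation}
which are independent. They remain so after projection, because the coefficient of each term $x_\alpha x_\beta\omega$ is detected by the overlap with $(x_\alpha-x_{y_3})(x_\beta-x_{y_4})\omega\in V^B_3$. Hence $d=1$.

\subsection{The XXX model on dense graphs}

A step with $\theta_v=1$ loses one dimension in Eq.~\eqref{stay}, and we use the first-order test to regain it. Let $v$ be removable, and suppose that either $v$ is adjacent to every other site or $G-v$ is complete. Up to a constant on the block, the family then contains $C'=C-X_v$. This operator takes values differing by some $\tau\ne0$ on the two summands of Eq.~\eqref{branch}.

Let $u$ be a neighbor of $v$, and follow a generic eigenvector $\psi_0\in V'_k$ of $H'$ under $H'+tC'+\epsilon P_{uv}$. The second component of $\psi_1$ is $\iota_v\eta_t$, where
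\begin{equation}\label{curve}
\eta_t=(E-H'+t\tau)^{-1}\partial_u\psi_0,\qquad t\tau\,\eta_t\to\partial_u\psi_0\quad(t\to\infty).
\end{equation}

\emph{A condition on one row.} Put $W(\psi)=\{\partial_g\psi: g\text{ arbitrary}\}$. Let $\psi$ be a generic eigenvector on a graph $G$, with $k\ge3$ and $S\ge\frac12$, and let $\tilde H\psi=\tilde E\psi$. We claim that
\begin{equation}\label{row}
(\tilde H-\tilde E)\,\partial_u\psi\in W(\psi)\ \Longrightarrow\ \text{the row $f$ of $\tilde H$ at $u$ is constant}
\end{equation}
in each of two cases:
\begin{itemize}
\item[(i)] $G-u$ and $G-u-w$ are connected for some site $w$, and $f$ is required to vanish at $w$ and at one other site;
\item[(ii)] $G$ is complete.
\end{itemize}

Since $[P_{ua},\partial_u]=\partial_u-\partial_a+2(x_u-x_a)\partial_u\partial_a$, the hypothesis says that
\begin{equation}\label{rowsys}
\sum_{a\ne u}f_a(x_u-x_a)\partial_u\partial_a\psi=\partial_g\psi
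\end{equation}
for some $g$. This is a linear system in $(f,g)$, and a constant $f$ gives a solution for every $\psi$. It suffices to exclude nonconstant $f$ at the trial state $\psi=\iota_u\phi$, with $\phi$ generic. By Eq.~\eqref{up}, the coefficient of $x_u$ shows that $g=f$ away from $u$, after a shift of $g$. The rest of Eq.~\eqref{rowsys} reads
\begin{equation}
(1+2/s)\,n_f\phi=\Big(\frac1s\sum_{a\ne u}f_a-g_u\Big)\phi+\frac1sS'_-\partial_f\phi .
\end{equation}
Projecting on the highest-weight states of $G-u$, we obtain
\begin{equation}\label{field}
\Pi n_f\phi\in\mathbb R\phi .
\end{equation}

To analyze Eq.~\eqref{field}, use a generic eigenvector $\phi_0$ of $G-u-w$ as a trial state for $\phi$. Because $S_+n_f\phi_0=\partial_f\phi_0$, the component of $\Pi n_f\phi_0$ in the range of $\iota_w$ is $\iota_w\partial_f\phi_0$ times a nonzero number. By Eq.~\eqref{up}, $f$ is constant away from $w$. This proves case (i).

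In case (ii), one nonconstant solution remains at $\phi_0$, the indicator function of $w$. Apply the test~\eqref{test} to it along the curve~\eqref{curve}, with $w$ attached to a site $y$. The operator $\Pi x_w\partial_w$ is zero on the first summand of Eq.~\eqref{branch} and a nonzero constant on the second. Passing the test thus requires $\eta_t=\partial_g\phi_0$ for some $g$ that solves Eq.~\eqref{field} for $\phi_0$ on $G-u-w$. Such vectors $\partial_g\phi_0$ form a linear space, which must also contain the limit $\partial_y\phi_0$. By Eq.~\eqref{up}, the indicator of $y$ would then solve Eq.~\eqref{field} for $\phi_0$. But $\phi_0$ has positive spin, so the preceding paragraph applies to it with a removed site other than $y$, and excludes this solution. This proves case (ii).

\emph{The improved recursion.} Return to the setting of Eq.~\eqref{curve}. A solution at $\psi_0$ has the form $\tilde H'+\xi X_v$, with $\xi=0$ unless $\theta_v=1$. The second component of the test~\eqref{test} requires $(\tilde H-\tilde E)\iota_v\eta_t\in\iota_vW(\psi_0)$. The dimension of the solution space of a linear system cannot drop in a limit, so we may replace $\eta_t$ by $\partial_u\psi_0$. The term $X_v$ then drops out, and the row of $\tilde H'$ at $u$ must be constant. Provided that $G-v$ satisfies (i) or (ii), we have
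\begin{equation}\label{better}
d(G,\Gamma,k)\le d(G-v,\Gamma-v-u,k)+\theta_v+\theta'_u\qquad(k\ge3,\ S\ge1).
\end{equation}
Here $\theta'_u=1$ if $\Gamma$ joins $u$ to every other site of $G-v$, and $\theta'_u=0$ otherwise.

\emph{All-to-all interactions.} On four sites $u,u',a,b$, the trial state $(x_u-x_a)(x_{u'}-x_b)$ is not an eigenvector of $P_{ab}$. This has two consequences. First, $d(K_4,K_4,2)=5$, so Eq.~\eqref{stay} gives $d\le L+1$ for $k=2$. Equality follows from $\nu=\binom L2-L$.

Second, $d(K_4,K_4-u-u',2)=0$. Equation~\eqref{seed} gives $d(K_8,K_8-u-u',3)=0$, and Eq.~\eqref{better} gives $d(K_9,K_9-u',3)=0$. Using Eq.~\eqref{seed} again,
\begin{equation}\label{zero}
d(K_L,K_L-u,k)=0\qquad(k\ge3,\quad L-k\ge6,\quad S\ge1).
\end{equation}
For $L\ge17$, $k\ge3$, and $S\ge\frac32$, Eqs.~\eqref{better} and~\eqref{zero} now give $d\le2$. The solutions are exactly the combinations of $H$ and $C$.

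For $S=0$ and $L\ge18$, divide the sites into equal halves, and take $\psi_A\otimes\psi_B$ with $k_A=k_B=3$. By Eqs.~\eqref{WE} and~\eqref{up}, the coefficients between the halves have the form $c_{ab}=\alpha_a+\beta_b$. Subtracting a combination of the operators $X_v$ leaves $\tilde H_A+\tilde H_B$, with $\psi_A$ and $\psi_B$ as the respective eigenvectors. Follow the state under $H_A+H_B+tC_A+\epsilon P_{uu'}$, where $u\in A$, $u'\in B$, and $C_A$ sums the exchanges within $A$. As $t\to\infty$, the component of the test~\eqref{test} with both spins raised becomes
\begin{equation}
(\tilde H_A+\tilde H_B-\tilde E)\,\partial_u\psi_A\otimes\partial_{u'}\psi_B\in W(\psi_A)\otimes W(\psi_B).
\end{equation}
Reducing either factor modulo its space $W$ gives the hypothesis of Eq.~\eqref{row} for that half. With Eq.~\eqref{zero}, this yields $\tilde H_A\propto C_A$ and $\tilde H_B\propto C_B$. Since $\sum_{A}X_a-\sum_BX_b=2(C_A-C_B)$, we get $d\le L+1$. The solutions are exactly the combinations of $H$ and the $L$ operators $X_v$.

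For $S=\frac12$ and $L\ge17$, add a site $v$, so that $\iota_v$ identifies the block with the singlet block of $K_{L+1}$. There each $X_a$ is constant, so $P_{av}$ is a combination of the identity and exchanges that avoid $v$. The two families therefore have the same trial states and the same rank, namely $\binom{L+1}2-L-1=\binom L2-1$. Thus $d=2$. No nonzero combination of a generic $H$ and $C$ has a zero row, so Eq.~\eqref{zero} extends to $S=\frac12$ for $L\ge17$. Equation~\eqref{better} then gives $d=2$ for $S=1$ as well.

\emph{General graphs.} Let $G$ be connected and not complete, with $k\ge3$ and $S\ge1$. Suppose first that it has a maximal clique on $m\ge17$ sites. Add one site $v$ adjacent to a site $u$ of the clique to form $G_0$. By maximality, $G_0$ is a seed and $\theta_v=0$. Put $k_0=\max(3,\,k-L+m+1)$, which corresponds to spin at least one on $G_0$. Equations~\eqref{better} and~\eqref{zero} give $d(G_0,G_0,k_0)=1$, and Eq.~\eqref{seed} gives $d=1$.

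Suppose finally that $G$ contains no $K_{17}$ and that $L>L_*$. We may assume that its diameter is at most three. Some site then has at least $\binom{21}6$ neighbors. By the Erd\H os--Szekeres bound~\cite{ES}, any $\binom{21}6$ sites contain $16$ mutually adjacent or $7$ mutually nonadjacent sites. Hence there is a set $I$ of seven mutually nonadjacent sites with a common neighbor. Let $D$ be a maximal clique among their common neighbors, and let $G_0$ be induced by $D\cup I$. It has at most $22$ sites, and no other site is adjacent to all of them, so it is a seed.

If $|D|=1$, a five-site star in $G_0$ is already a seed, and we are done. Otherwise take $v\in D$ and $u,w\in I$. A five-site star $T\subset G_0-v$ with $u$ among its leaves has $d(T,T-u,1)=0$. Equation~\eqref{seed} gives $d(G_0-v,G_0-v-u,3)=0$. Case (i) applies to $G_0-v$, with $\theta_v=1$ and $\theta'_u=0$, so Eq.~\eqref{better} gives $d(G_0,G_0,3)=1$. A last use of Eq.~\eqref{seed} completes the XXX rows of Table~\ref{tab}.

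\subsection{The XXZ model}

Let $\psi\in V_k$ be a generic XXX eigenvector in a sector with $d=1$, and let $k\le r\le L/2$. Then $\Psi=S_-^{r-k}\psi$ has a nondegenerate eigenvalue in its XXZ block, so it is a trial state. Write the anisotropic part of a candidate Hamiltonian as $Z=\sum_{ab\in G}\delta_{ab}Z_{ab}$. Since exchanges preserve the total spin, it is enough to prove that
\begin{equation}\label{aniso}
Z\Psi\text{ lies in the sector of spin }L/2-k\ \Longrightarrow\ \delta=0 .
\end{equation}

This is a rank condition on $\psi$. By Eq.~\eqref{product}, we may check it on a product of singlets $\psi=\prod_{i=1}^k(x_{p_i}-x_{q_i})$ whose pairs are joined by disjoint paths. We assume $L/2-k>1$. Call a configuration \emph{allowed} if it has one down spin in each pair and $r-k$ down spins elsewhere. These are exactly the configurations that occur in $\Psi$.

Suppose that $Z\Psi$ has spin $L/2-k$. Its part symmetric in one pair has the same spin and has the form $(x_{p_i}+x_{q_i})\eta$. Applying $\vec S^{\,2}$ produces terms in which the pair is parallel, unless $S_+\eta=S_-\eta=0$ on the other sites. In that case this part has spin one, so it must vanish. Thus $Z\Psi$ is a singlet on every pair, and the remaining sites carry their maximal spin. It follows that $Z\Psi\propto\Psi$. In other words, the function $\sum\delta_{ab}z_az_b$ of the spins $z_a=\pm1$ is constant on the allowed configurations.

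\emph{The chain.} Let $L\ge5$ and $r\ge2$. Take $k=1$ with the pair $(2,L)$, and write $\delta_l=\delta_{l,l+1}$. Reversing the pair shows that $\delta_1z_1+\delta_2z_3-\delta_{L-1}z_{L-1}$ vanishes on all allowed configurations. Exchanging an up spin and a down spin shows that this form has equal coefficients on all unpaired sites. For $L\ge6$ the coefficient of $z_4$ is zero, and for $L=5$ we have $z_1+z_3+z_4=1$. In either case $\delta_1=\delta_2=\delta_{L-1}=0$. Moving a down spin from site $l$ to site $1$, for $l=3,\dots,L-2$ in turn, now gives $\delta_l=0$. This proves Eq.~\eqref{aniso}.

At $r=L/2$ this treats one parity block. Conjugation by $\sigma^z_1$ preserves the family, up to constants, and exchanges the parities, so the other block follows. All blocks with $L\le4$ or $r\le1$ have $\nu<N=2L-2$. Hence the criterion $\nu\ge N$ is also correct for the XXZ chain at every length.

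\emph{Graphs of diameter at least $13$.} Let $r\ge4$, and let $v_0,\dots,v_{13}$ be a shortest path. Use the first $k$ of the pairs $(v_0,v_3)$, $(v_5,v_8)$, $(v_{10},v_{13})$. We take $k=2$ for $r<L/2$. At $r=L/2$ the state has parity $(-1)^k$, so we take both $k=2$ and $k=3$.

No two paired sites are adjacent. Reversing pair $i$ shows, as above, that $\delta_{p_ia}-\delta_{q_ia}$ is the same for all unpaired $a$, where $\delta=0$ on absent bonds. Some unpaired site is adjacent to neither $p_i$ nor $q_i$, and none is adjacent to both. Hence $\delta$ vanishes on every bond touching a pair.

For any other bond $aa'$, at least two of the sites $v_1,v_4,v_7,v_{11}$ are at distance two or more from both $a$ and $a'$. Call them $b,b'$. Since $2\le r-k\le L-2k-2$, there are four allowed configurations with one down spin in $\{a,b\}$, one in $\{a',b'\}$, and all other spins fixed. Their alternating sum gives
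\begin{equation}
0=\delta_{aa'}-\delta_{ab'}-\delta_{ba'}+\delta_{bb'}=\delta_{aa'} .
\end{equation}
This proves Eq.~\eqref{aniso} and completes Table~\ref{tab}.

\subsection{Accidental degeneracy: the XXX chain within the XXZ family}

Suppose that a generic XXX chain with $L\ge5$ is to be learned within the XXZ family. For $S=L/2-1$, Ref.~\cite{ZLZ} found numerically that some eigenstates allow recovery and others do not, a distinction that its criterion leaves undecided.

Write the eigenstate as $\sum_m\lambda_m|S,m\rangle$. Every candidate conserves $S_z$, so each nonzero component must satisfy the eigenvalue equation separately. Spin flip makes $m$ and $-m$ equivalent. A component with $|m|<S$ has $r\ge2$ and determines the Hamiltonian by Eq.~\eqref{aniso}. The components $m=\pm S$ give the $L$ equations of the block $r=1$. These are independent, because the vectors $(P_{ab}-1)\phi$ span $V_1$ and $Z_{12}\phi\notin V_1$ for generic $\phi$. Therefore
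\begin{equation}
\Rank Q=\begin{cases}2L-2,&\text{if $\lambda_m\ne0$ for some $|m|<S$},\\ L,&\text{otherwise}.\end{cases}
\end{equation}
This accounts for the pairs of ranks $(5,8)$, $(6,10)$, and $(7,12)$ reported in Ref.~\cite{ZLZ} for $L=5,6,7$.

\section{Conclusions}

The multiplicity of a symmetry sector limits the information in an eigenstate, but recoverability also depends on the interaction graph. We have determined the number of independent equations for the Heisenberg families in Table~\ref{tab}. The counting criterion is exact for the XXX and XXZ chains, while it fails for the XXX star and for all-to-all XXX interactions. In the all-to-all case with $L\ge17$ and $S\le L/2-3$, the only ambiguities besides scale are the squared total spin and, for singlets, the operators $\vec S_v\cdot\vec S$.

The results also bear on learning from ground-state correlations. Quintanilla showed that two Heisenberg Hamiltonians with the same ground-state correlations must share the ground state, and noted that nontrivial sharing could not be ruled out~\cite{Quintanilla}. Whenever the ground state lies in a sector with $d=1$, Table~\ref{tab} rules it out within the family for generic couplings.

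Several questions remain open. Our size thresholds are not optimized, and the bound $L_*$ in particular is very large. Apart from trees and complete graphs, we have not settled $S\le\frac12$ at diameter below $13$, or $k=2$ at diameter below four. The XXZ model on dense graphs and the other accidentally degenerate multiplets are also not covered. Finally, our results concern exact uniqueness. Stability against measurement noise requires a lower bound on the smallest nonzero singular value of $Q$, which the present method does not provide.

\begin{thebibliography}{99}
\bibitem{QR} X.-L. Qi and D. Ranard, \emph{Determining a local Hamiltonian from a single eigenstate}, Quantum \textbf{3}, 159 (2019).
\bibitem{CC} E. Chertkov and B. K. Clark, Phys. Rev. X \textbf{8}, 031029 (2018).
\bibitem{BAL} E. Bairey, I. Arad, and N. H. Lindner, Phys. Rev. Lett. \textbf{122}, 020504 (2019).
\bibitem{ZZ} J. Zhou and D. L. Zhou, Phys. Rev. A \textbf{105}, 012615 (2022); arXiv:2109.07676.
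\bibitem{ZLZ} J. Zhou, L.-Y. Lu, and D. L. Zhou, \emph{Learning Symmetric Hamiltonian}, arXiv:2404.05936.
\bibitem{MS} Y.-M. Meng and Z.-Y. Shi, \emph{O-Sensing: Operator Sensing for Interaction Geometry and Symmetries}, arXiv:2603.03826.
\bibitem{DSS} S. Di Rocco, B. Sturmfels, and S. Sverrisd\'ottir, \emph{Eigenvector Varieties}, arXiv:2606.20432.
\bibitem{LZH} Z. Li, L. Zou, and T. H. Hsieh, \emph{Hamiltonian Tomography via Quantum Quench}, arXiv:1912.09492.
\bibitem{SVW} A. J. Sommese, J. Verschelde, and C. W. Wampler, SIAM J. Numer. Anal. \textbf{40}, 2026 (2002).
\bibitem{Fiedler} M. Fiedler, \emph{Eigenvectors of acyclic matrices}, Czechoslovak Math. J. \textbf{25}, 607 (1975).
\bibitem{Edmonds} A. R. Edmonds, \emph{Angular Momentum in Quantum Mechanics} (Princeton University Press, Princeton, 1957).
\bibitem{ES} P. Erd\H os and G. Szekeres, Compositio Math. \textbf{2}, 463 (1935).
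\bibitem{Quintanilla} J. Quintanilla, \emph{Relationship between the ground-state wave function of a magnet and its static structure factor}, arXiv:2202.02434.
\end{thebibliography}

\end{document}
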